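\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}

\def\R{\mathbb{R}}
\def\E{\mathsf{E}}
\def\Prob{\mathsf{Prob}}
\def\dist{{\rm dist}}
\def\1{\mathbf{1}}

\begin{document}

\title{A Comparison Principle for Constrained Consensus\\ with Arbitrary Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines when, and how fast, the projected weighted-averaging algorithm solves the constrained consensus problem. No assumption is placed on the time-varying stochastic weight matrices, and the projections may be replaced by any continuous paracontractions. To each time interval we attach a linear coefficient $\lambda$ that depends only on the weights and on which agent holds which constraint. For regular constraints, such as polyhedra, the error is multiplied over the interval by at most $1-c(1-\lambda)$. The constant $c>0$ depends on the constraints alone, and not on the weights, the number of agents or the length of the interval. For every nondegenerate family of constraints the worst-case factor is at least $1-2(1-\lambda)$. We deduce necessary and sufficient conditions for convergence, without any regularity, and for exponential convergence. On rooted graphs, the usual uniform lower bound on the absolute probability sequence $\pi(t)$ is replaced by the exact condition $\sum_t\pi_i(t)=\infty$ for every agent $i$.
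\end{abstract}

\section{Introduction}
Many tasks in networks of sensors, robots and processors require the members to settle on one value while each of them hears only from a changing set of neighbors. The standard tool is repeated weighted averaging \cite{Tsitsiklis,JLM,Moreau}. For this linear iteration there is a complete theory that needs no hypothesis on the weights. Agreement is reached from all initial conditions exactly when the sequence of weight matrices is ergodic \cite{ChatterjeeSeneta}, and the worst-case contraction over a time interval equals a coefficient of ergodicity of the matrix product \cite{Seneta}. Results for particular networks are estimates of that coefficient.

In constrained consensus, each agent also holds a private convex set, and the common value must lie in all of the sets. The basic algorithm follows each averaging step by a projection \cite{NOP}. It underlies distributed methods for linear equations \cite{MLM}, fixed point problems \cite{FullmerMorse} and constrained optimization. The iteration is nonlinear, and its analyses rely on structural hypotheses such as double stochasticity, bounded intercommunication intervals or reciprocity. Nedi\'c and Liu \cite{NedicLiu} obtained an exponential rate when the weights admit an absolute probability sequence bounded away from zero. Fullmer and Morse \cite{FullmerMorse} asked whether uniform connectivity can be relaxed, which conditions are necessary, and for which maps a rate can be given.

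In this paper, we give the nonlinear algorithm a theory of the same kind as the linear one. Our first contribution is a two-sided comparison. Let $\Gamma(t,s)$ be the worst-case factor by which the error is multiplied between times $s$ and $t$. For regular and nondegenerate constraints we prove that
\begin{equation}\label{eq:intro}
c\,\big(1-\lambda(t,s)\big)\;\le\;1-\Gamma(t,s)\;\le\;2\,\big(1-\lambda(t,s)\big)
\end{equation}
for every sequence of stochastic matrices and all $s<t$. Here $\lambda(t,s)$ is computed from products of nonnegative matrices and does not involve the geometry of the constraints, while $c>0$ does not involve the network. Our second contribution is an exact criterion for convergence. It holds for all closed convex sets in $\R^n$, regular or not, and more generally for continuous paracontractions. For the Euclidean norm, these results answer the three questions of \cite{FullmerMorse}.

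Section~\ref{sec:problem} states the problem and reviews what is known. Section~\ref{sec:chain} introduces the coefficient $\lambda$. Section~\ref{sec:analysis} contains the Lyapunov analysis and the main results, Theorems~\ref{thm:rate}--\ref{thm:two}. Section~\ref{sec:implications} applies them to rooted, fixed, intermittently connected and random networks, and Section~\ref{sec:concl} concludes.

{\bf Notation}: We put $[m]=\{1,\ldots,m\}$. A prime denotes transposition, $\1$ is the all-ones vector, and $\|\cdot\|$ is the Euclidean norm. Stochastic matrices are nonnegative with unit row sums. For a nonempty closed convex set $Y$, we write $P_Y$ for the projection on $Y$ and $\dist(x,Y)=\|x-P_Yx\|$. For $t\ge s$ we set $\Phi(t,s)=A(t-1)\cdots A(s)$, with $\Phi(s,s)=I$.

\section{Constrained Consensus}\label{sec:problem}
There are $m$ agents and $K\ge1$ constraints. Constraint $k$ is the fixed point set $X_k$ of a map $M_k:\R^n\to\R^n$. For $J\subseteq[K]$ we write $X_J=\cap_{k\in J}X_k$, with $X_\emptyset=\R^n$, and we let $X=X_{[K]}$.

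\begin{assumption}\label{as:maps}
The set $X$ is nonempty, each $M_k$ is continuous, and $\|M_kx-y\|<\|x-y\|$ whenever $x\notin X_k$ and $y\in X_k$.
\end{assumption}

Such maps are called paracontractions, and their fixed point sets are closed and convex \cite{EKN}. The main example is $M_k=P_{X_k}$. Assumption~\ref{as:maps} is in force throughout the paper. The task is the following.\\
{\bf [Constrained Consensus]} {\it Using only the values received from its neighbors and the map available to it, each agent $i$ is to generate states $x_i(t)\in\R^n$ so that all $m$ sequences converge to one point of $X$.}

Let $M_0$ be the identity and $X_0=\R^n$. A {\it schedule} consists of stochastic $m\times m$ matrices $A(t)$ and labels $\kappa_i(t)\in\{0,1,\ldots,K\}$. The algorithm is
\begin{equation}\label{eq:algo}
w_i(t+1)=\sum_{j=1}^mA_{ij}(t)\,x_j(t),\qquad x_i(t+1)=M_{\kappa_i(t+1)}\,w_i(t+1).
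\end{equation}
The {\it standard labeling} is $K=m$ and $\kappa_i(t)=i$; with projections it gives the algorithm of \cite{NOP,NedicLiu}. General labels cost nothing in the proofs. They allow unconstrained relays, shared constraints, and agents that switch between constraints. The case $m=1$ is the method of successive projections in an arbitrary order.

We say that the algorithm {\it converges} if, for every starting time and all initial states in $\R^n$, the sequences $\{x_i(t)\}$ have a common limit in $X$. Rate estimates use the regularity notion of \cite{NedicLiu}.

\begin{definition}
Let $r\ge1$. The collection $\{X_k,\ k\in J\}$ is $r$-regular on a set $B$ if $\dist(x,X_J)\le r\max_{k\in J}\dist(x,X_k)$ for all $x\in B$.
\end{definition}

\begin{assumption}[Regularity on a set $B$]\label{as:reg}
There are $r\ge1$ and $\gamma\in(0,1]$ such that:
\begin{itemize}
\item[(a)] every nonempty subcollection of $\{X_1,\ldots,X_K\}$ is $r$-regular on $B$;
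\item[(b)] $\|M_kx-y\|^2\le\|x-y\|^2-\gamma\,\dist^2(x,X_k)$ for all $k$, $x\in B$ and $y\in X$.
\end{itemize}
\end{assumption}

Part (a) holds in both situations treated in \cite{NedicLiu}. For polyhedra it holds on $\R^n$, by Hoffman's bound \cite{Hoffman}. If $X$ has an interior point it holds on every bounded set, because Proposition~2 of \cite{NedicLiu} applies to each subcollection. Part (b) holds for projections with $\gamma=1$. It also holds for a gradient step $M_kx=x-\alpha\nabla f_k(x)$, where $f_k$ is convex with an $\ell$-Lipschitz gradient, $0<\alpha<2/\ell$, and $\|\nabla f_k(x)\|\ge\mu\,\dist(x,X_k)$ on $B$ for some $\mu>0$. In that case one can take $\gamma=\min\{1,\alpha(2/\ell-\alpha)\mu^2\}$.

The {\it depth} $p$ of the constraints is the largest number of strict inclusions in a chain $\R^n=Y_0\supsetneq Y_1\supsetneq\cdots$ of sets of the form $X_J$. Always $p\le K$, and $p\le n$ when the sets are affine.

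An {\it absolute probability sequence} is a sequence of stochastic vectors with $\pi'(t)=\pi'(t+1)A(t)$ for all $t$ \cite{Kolmogorov}. Every matrix sequence has one \cite{Blackwell}. The result from which we start reads as follows.

\begin{theorem}[\cite{NedicLiu}]\label{thm:known}
Consider projections with the standard labeling and $x_i(0)\in X_i$. Suppose that:
\begin{itemize}
\item[(i)] for each $t$ there is a rooted spanning tree of height at most $p^*$ such that $A_{ii}(t)\ge\beta>0$ for all $i$, and $A_{ij}(t)\ge\beta$ whenever $j$ is the parent of $i$;
\item[(ii)] some absolute probability sequence satisfies $\pi_i(t)\ge\delta>0$ for all $i$ and $t$.
\end{itemize}
Then the states have a common limit in $X$. If the collection $\{X_1,\ldots,X_m\}$ is $r$-regular on a ball containing the iterates, then $\sum_i\dist^2(x_i(t),X)=O(q^t)$ with $q=1-\frac{\delta\beta^2}{4p^*(r+1)^2}$.
\end{theorem}

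Other sufficient conditions are known. Unbalanced weights with bounded delays are treated in \cite{LinRen}. Paracontractions over repeatedly jointly strongly connected graphs are treated in \cite{FullmerMorse}, and rates for regular nonexpansive maps over such graphs appear in \cite{LiFeng}. The averaging inequalities of \cite{PCC} also cover reciprocal interactions. For linear equations and uniformly positive weights, graph conditions that are necessary and sufficient for exponential convergence are given in \cite{MLM,LMNB}. In the centralized setting, convergence under an arbitrary order of the maps is classical \cite{AharoniCensor,EKN,Bauschke}. We know of no earlier published criterion, or matching rate estimate, for nonlinear constraints and arbitrary weights.

\section{Backward Chain}\label{sec:chain}
Fix times $s<t$ and an agent $i$. The {\it backward chain from $(i,t)$} is the Markov chain $\xi_t,\xi_{t-1},\ldots,\xi_s$ with $\xi_t=i$ and
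\[\Prob\{\xi_{u-1}=j\mid\xi_u=\ell\}=A_{\ell j}(u-1).\]
It traces where the information held by agent $i$ came from, and $\xi_s$ is distributed according to row $i$ of $\Phi(t,s)$. This reading of the linear dynamic goes back to \cite{Kolmogorov,Blackwell}; see \cite{BoloukiMalhame} for its use in consensus. We write $k_u=\kappa_{\xi_u}(u)$, and we say that the chain {\it meets} constraint $k$ if $k_u=k$ for some $u$ with $s<u\le t$.

\begin{definition}\label{def:lambda}
For $s<t$ and $k\in[K]$, let
\begin{align*}
\tau(t,s)&=\max_{i,j}\ \frac12\sum_{\ell=1}^m\big|[\Phi(t,s)]_{i\ell}-[\Phi(t,s)]_{j\ell}\big|,\\
h_k(t,s)&=\max_i\ \Prob\{\hbox{the backward chain from $(i,t)$ does not meet $k$}\},\\
\lambda(t,s)&=\max\{\tau(t,s),\,h_1(t,s),\ldots,h_K(t,s)\}.
\end{align*}
\end{definition}

The number $\tau$ is Dobrushin's coefficient of ergodicity. The number $h_k(t,s)$ is the largest entry of
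\[D_k(t)A(t-1)\cdots D_k(s+1)A(s)\1,\]
where the diagonal matrix $D_k(u)$ has a zero for each agent with label $k$ at time $u$ and a one for every other agent. Thus $\lambda$ records $K+1$ scalar linear experiments: plain averaging, and averaging in which the holders of constraint $k$ are pinned at zero.

All of these numbers lie in $[0,1]$ and are submultiplicative. For $\tau$ this is classical \cite{Seneta}, and for $h_k$ it follows from the Markov property at the intermediate time. Hence
\begin{equation}\label{eq:submult}
\lambda(t,s)\le\lambda(t,u)\,\lambda(u,s)\qquad\hbox{for }s<u<t.
\end{equation}

The next lemma relates $\lambda$ to the absolute probability sequence. It is needed only in Section~\ref{sec:implications}.

\begin{lemma}\label{lem:pi}
Use the standard labeling, let $\{\pi(t)\}$ be an absolute probability sequence, and put $\sigma_k(t,s)=\sum_{u=s+1}^t\pi_k(u)$.
\begin{itemize}
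\item[(a)] We have $1-h_k(t,s)\le\sigma_k(t,s)$ for all $k$.
\item[(b)] If $\tau(u+T_0,u)\le\frac12$ for all $u$, and $\sigma_k(t,s)\ge4T_0$ for all $k$, then $\lambda(t+2T_0,s)\le\frac34$.
\end{itemize}
\end{lemma}
\begin{proof}
Start the chain with $\xi_t$ distributed according to $\pi(t)$. Then each $\xi_u$ has law $\pi(u)$. The number $V$ of times $u\in(s,t]$ with $\xi_u=k$ has mean $\sigma=\sigma_k(t,s)$. Since $1-h_k(t,s)\le\Prob\{V>0\}\le\sigma$, part (a) follows.

For $u<v$, the vector $\pi(u)$ is a convex combination of the rows of $\Phi(v,u)$. Therefore
\[\Prob\{\xi_u=k\mid\xi_v=k\}\le\pi_k(u)+\tau(v,u)\le\pi_k(u)+2^{-\lfloor(v-u)/T_0\rfloor}.\]
Summing over pairs of times gives $\E V^2\le\sigma+\sigma^2+2\sigma(2T_0-1)\le2\sigma^2$. By the Cauchy--Schwarz inequality, $\Prob\{V>0\}\ge\frac12$. Now start the chain from any agent at time $t+2T_0$. Its law at time $t$ is within $\tau(t+2T_0,t)\le\frac14$ of $\pi(t)$ in total variation, so it meets $k$ with probability at least $\frac14$. Finally, $\tau(t+2T_0,s)\le\frac14$.
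\end{proof}

\section{Projected Weighted-Averaging Algorithm}\label{sec:analysis}
The idea of the analysis is to follow the states along the backward chain. Along one path, the algorithm is a sequential product of the maps $M_k$, disturbed by martingale noise. If the quadratic Lyapunov function barely decreases, then the path barely moves, however long it is. Its endpoint is then close to every constraint that the path meets.

\subsection{Lyapunov Comparison Function}
We measure the error by the radius of the smallest ball that is centered in $X$ and contains all of the states:
\begin{equation}\label{eq:rho}
\rho(t)=\min_{y\in X}\ \max_{i\in[m]}\|x_i(t)-y\|.
\end{equation}
This quantity accounts for both disagreement and infeasibility.

\begin{lemma}\label{lem:mono}
A closed ball that is centered in $X$ and contains the states at time $s$ contains $w_i(u)$ and $x_i(u)$ for all $i$ and all $u>s$. Consequently, $\rho(t)$ is nonincreasing. If $\rho(t)\to0$, then the states have a common limit $x^*\in X$, and $\|x_i(t)-x^*\|\le2\rho(t)$.
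\end{lemma}
\begin{proof}
The ball is convex, and each $M_k$ maps it into itself. Hence all states from time $t$ onward lie in one ball of radius $\rho(t)$ centered in the closed set $X$. The remaining claims follow.
\end{proof}

Until the end of the proof of Theorem~\ref{thm:rate}, we fix times $s<t$ and a closed ball $B$, with center $y_0\in X$ and radius $R$, that contains the states at time $s$. We write $\rho=\rho(s)$, assume that $\rho>0$, and let $y$ attain the minimum in \eqref{eq:rho} at time $s$. Note that $\rho\le R$ and $\|y-y_0\|\le2R$.

Along the backward chain from $(i,t)$, define
\[Z_u=x_{\xi_u}(u)\quad(s\le u\le t),\qquad W_u=w_{\xi_u}(u),\quad N_u=Z_{u-1}-W_u\quad(s<u\le t).\]
Then $Z_t=x_i(t)$ and $Z_u=M_{k_u}W_u$. All the points $Z_u$ and $W_u$ lie in $B$ and within distance $\rho$ of $y$. Let $\mathcal F_u$ be the $\sigma$-field generated by $\xi_u,\ldots,\xi_t$. The averaging step in \eqref{eq:algo} says precisely that
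\begin{equation}\label{eq:mart}
\E[N_u\mid\mathcal F_u]=0.
\end{equation}
We put $g_u=\|W_u-y\|^2-\|Z_u-y\|^2\ge0$ and define the {\it loss} of agent $i$ by
\[L_i=\E\sum_{u=s+1}^t\big(\|N_u\|^2+g_u\big).\]
The following lemma is the decrease relation for the quadratic comparison function of \cite{TouriNedic,NedicLiu}, with the laws of the chain in place of an absolute probability sequence.

\begin{lemma}\label{lem:loss}
For every agent $i$, we have $\|x_i(t)-y\|^2\le\rho^2-L_i$.
\end{lemma}
\begin{proof}
By \eqref{eq:mart},
\[\E\|Z_{u-1}-y\|^2=\E\|W_u-y\|^2+\E\|N_u\|^2=\E\|Z_u-y\|^2+\E\big(g_u+\|N_u\|^2\big).\]
Sum over $u$ and use $\|Z_s-y\|\le\rho$.
\end{proof}

\subsection{Paths with Small Loss}
The geometry enters only through two moduli.

\begin{lemma}\label{lem:moduli}
There are nondecreasing functions $\omega,\psi:(0,\infty)\to(0,\infty)$, depending only on the maps and on $B$, with $\omega(e)\ge e$ and $\lim_{e\to0}\omega(e)=0$, such that the following hold for all $x\in B$ and $e>0$:
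\begin{itemize}
\item[(a)] if $\dist(x,X_k)\le e$ for all $k\in J$, then $\dist(x,X_J)\le\omega(e)$;
\item[(b)] if $\dist(x,X_k)\ge e$, then $\|x-v\|^2-\|M_kx-v\|^2\ge\psi(e)$ for all $v\in X$ with $\|v-y_0\|\le2R$.
\end{itemize}
If Assumption~\ref{as:reg} holds on $B$, one can take $\omega(e)=re$ and $\psi(e)=\gamma e^2$.
\end{lemma}
\begin{proof}
Let $\omega(e)$ be the larger of $e$ and the supremum of $\dist(x,X_J)$ over the pairs $(x,J)$ in (a). If $\omega(e)$ did not tend to zero, compactness of $B$ would give a set $J$ and a point that lies in every $X_k$, $k\in J$, but has positive distance from $X_J$. This is impossible.

In (b), for each $k$ the admissible pairs $(x,v)$ form a compact set, on which the left-hand side is continuous and positive by Assumption~\ref{as:maps}. Let $\psi(e)$ be the minimum of $1$ and all of these values. The last claim is immediate.
\end{proof}

We call a path of the chain from $(i,t)$ {\it $\Delta$-short} if
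\[\|Z_s-x_i(t)\|\le\Delta\qquad\hbox{and}\qquad\dist(x_i(t),X_{k_u})\le\Delta\quad\hbox{for all }s<u\le t.\]
For $\eta>0$, define
\begin{equation}\label{eq:Delta}
e_0=0,\qquad e_{j+1}=\omega(2e_j+2\eta),\qquad\Delta(\eta)=4e_p+3\eta.
\end{equation}
The sequence $\{e_j\}$ is nondecreasing, and $\Delta(\eta)\to0$ as $\eta\to0$.

The next lemma is the key step. Its bound contains neither the weights nor $t-s$. The induction over growing families of constraints is familiar from the study of sequential products \cite{EKN,Bauschke,GunturkThao}. The new point is that this induction survives the averaging.

\begin{lemma}\label{lem:short}
For every agent $i$ and every $\eta>0$, the path is $\Delta(\eta)$-short with probability at least
\[1-L_i\left(\frac1{\psi(\eta)}+\frac{128\rho^2}{\eta^4}\right).\]
\end{lemma}
\begin{proof}
For $s<v\le t+1$, let
\[S_v=\sum_{u=v}^tN_u'(W_u-y),\qquad U_v=\sum_{u=v}^tN_u,\]
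where empty sums are zero. The vector $W_u$ is $\mathcal F_u$-measurable and $N_u$ is $\mathcal F_{u-1}$-measurable. So, by \eqref{eq:mart}, both $S_v$ and $U_v$ are martingales as $v$ decreases. Their increments are orthogonal, which gives $\E S_{s+1}^2\le\rho^2L_i$ and $\E\|U_{s+1}\|^2\le L_i$. Consider the event that
\begin{equation}\label{eq:good}
\max_v|S_v|\le\frac{\eta^2}8,\qquad\max_v\|U_v\|\le\frac{\eta^2}{8\rho},\qquad\max_u\dist(W_u,X_{k_u})\le\eta.
\end{equation}
By Doob's maximal inequality, each of the first two conditions fails with probability at most $64\rho^2L_i/\eta^4$. If the third fails, then $\sum_ug_u\ge\psi(\eta)$ by Lemma~\ref{lem:moduli}(b), and this has probability at most $L_i/\psi(\eta)$. It remains to show that every path satisfying \eqref{eq:good} is $\Delta(\eta)$-short. Fix such a path.

Let $z$ be any point with $\|z-y\|\le\rho$; it may depend on the whole path. For $s<v\le t$,
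\[\sum_{u=s+1}^vN_u'(W_u-z)=(S_{s+1}-S_{v+1})+(U_{s+1}-U_{v+1})'(y-z),\]
and by \eqref{eq:good} this is at most $\eta^2/2$ in absolute value. Since $Z_{u-1}=W_u+N_u$, we have
\[\|W_u-z\|^2\le\|Z_{u-1}-z\|^2-2N_u'(W_u-z).\]
Moreover, $\|Z_u-z\|\le\|W_u-z\|$ whenever $z\in X_{k_u}$. Chaining these relations gives $\|W_v-z\|^2\le\|Z_s-z\|^2+\eta^2$, provided that $z\in X_{k_u}$ for all $s<u<v$. In particular,
\begin{equation}\label{eq:stay}
\|W_v-z\|\le\|Z_s-z\|+\eta\qquad\hbox{if $z\in X_{k_u}$ for all $s<u<v$}.
\end{equation}

We now build a strictly decreasing chain of sets $Y_j=X_{J_j}$ with $\dist(Z_s,Y_j)\le e_j$, starting from $J_0=\emptyset$. Given $Y_j$, let $z_j=P_{Y_j}Z_s$. Since $y\in Y_j$, we have $\|z_j-y\|\le\|Z_s-y\|\le\rho$, so \eqref{eq:stay} can be used with $z=z_j$.

Suppose that $Y_j\not\subseteq X_{k_v}$ for some $v\in(s,t]$, and take the smallest such $v$. By \eqref{eq:stay},
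\[\|W_v-Z_s\|\le\|W_v-z_j\|+\|z_j-Z_s\|\le2e_j+\eta.\]
The third condition in \eqref{eq:good} then gives $\dist(Z_s,X_{k_v})\le2e_j+2\eta$. For $k\in J_j$ we have $\dist(Z_s,X_k)\le e_j$. Put $J_{j+1}=J_j\cup\{k_v\}$. Then $Y_{j+1}\subsetneq Y_j$, and Lemma~\ref{lem:moduli}(a) gives $\dist(Z_s,Y_{j+1})\le e_{j+1}$.

By the definition of the depth, this construction stops at some $j\le p$. At that stage $z_j\in X_{k_u}$ for all $u\in(s,t]$. Thus \eqref{eq:stay} holds for every $v$, and $\|Z_v-z_j\|\le\|W_v-z_j\|$. Hence all the points $W_v$ and $Z_v$ are within $2e_p+\eta$ of $Z_s$. In particular $\|Z_t-Z_s\|\le2e_p+\eta$, and for each $u$,
\[\dist(Z_t,X_{k_u})\le\|Z_t-Z_s\|+\|Z_s-W_u\|+\eta\le4e_p+3\eta.\]
Since $Z_t=x_i(t)$, the path is $\Delta(\eta)$-short.
\end{proof}

\subsection{Convergence Rate Analysis}
Agents with a large loss have moved toward $y$. Agents with a small loss will turn out to be clustered near one other point of $X$. Shifting the center slightly toward that point reduces the radius for both groups.

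\begin{lemma}\label{lem:center}
Let $a=1-\lambda(t,s)>0$. Suppose that $b\in(0,1]$ and $\Delta>0$ have the following properties:
\begin{itemize}
\item[(a)] every $x\in B$ with $\max_k\dist(x,X_k)\le\Delta$ satisfies $\dist(x,X)+2\Delta\le\rho/2$;
\item[(b)] for every agent $i$ with $L_i\le ab\rho^2$, the path from $(i,t)$ is $\Delta$-short with probability greater than $1-a/2$.
\end{itemize}
Then $\rho(t)\le(1-ab/6)\rho$.
\end{lemma}
\begin{proof}
Call agent $i$ {\it quiet} if $L_i\le ab\rho^2$. By Lemma~\ref{lem:loss}, every other agent satisfies
\begin{equation}\label{eq:loud}
\|x_i(t)-y\|\le(1-ab/2)\rho.
\end{equation}
If no agent is quiet, we are done.

Let $i$ be quiet and let $k\in[K]$. The chain from $(i,t)$ meets $k$ with probability at least $1-h_k(t,s)\ge a$. By (b), some path both meets $k$ and is $\Delta$-short. Thus $\dist(x_i(t),X_k)\le\Delta$ for every $k$.

Let $i$ and $j$ be quiet. Put $E_i=\{\ell\mid\|x_\ell(s)-x_i(t)\|\le\Delta\}$, and define $E_j$ likewise. By (b), row $i$ of $\Phi(t,s)$ gives mass greater than $1-a/2$ to $E_i$. Since $\tau(t,s)\le1-a$, row $j$ gives mass greater than $a/2$ to $E_i$. Row $j$ also gives mass greater than $1-a/2$ to $E_j$. Hence $E_i\cap E_j\ne\emptyset$, and so $\|x_i(t)-x_j(t)\|\le2\Delta$.

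Choose a quiet agent $i_0$ and let $\bar y=P_Xx_{i_0}(t)$. By (a) and the last two paragraphs, every quiet agent is within $\rho/2$ of $\bar y$. Also, $\|\bar y-y\|\le\|x_{i_0}(t)-y\|\le\rho$. Take $\theta=ab/3$ and $\hat y=(1-\theta)y+\theta\bar y\in X$. For a quiet agent,
\[\|x_i(t)-\hat y\|\le(1-\theta)\rho+\theta\rho/2=(1-ab/6)\rho.\]
For any other agent, \eqref{eq:loud} gives $\|x_i(t)-\hat y\|\le(1-ab/2+\theta)\rho=(1-ab/6)\rho$.
\end{proof}

We can now state the key relation.

\begin{theorem}\label{thm:rate}
Let $B$ be a closed ball centered in $X$. For any number of agents, any schedule, any times $s<t$ and any states $x_i(s)\in B$, the inequality
\begin{equation}\label{eq:key}
\rho(t)\le\Big(1-c\,\big(1-\lambda(t,s)\big)\Big)\rho(s)
\end{equation}
holds in each of the following cases.
\begin{itemize}
\item[(a)] We have $\rho(s)\ge\epsilon>0$. Here $c>0$ depends only on the maps, on $B$ and on $\epsilon$.
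\item[(b)] Assumption~\ref{as:reg} holds on $B$. Here $c=10^{-7}\gamma\,(3r)^{-4p-4}$.
\item[(c)] The maps are projections, and the full collection $\{X_1,\ldots,X_K\}$ is $r$-regular on $B$. Here $c=1/\big(900\,r^2(t-s)\big)$.
\end{itemize}
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:mono}, we may assume that $\rho>0$ and $a=1-\lambda(t,s)>0$. In each case we verify the hypotheses of Lemma~\ref{lem:center} and take $c\le b/6$.

(a) Here $\epsilon\le\rho\le R$. Choose $\eta>0$ so that $\Delta=\Delta(\eta)$ satisfies $3\omega(\Delta)\le\epsilon/2$. Since $\omega(\Delta)\ge\Delta$, the first hypothesis holds. Then choose $b\in(0,1]$ with
\[bR^2\left(\frac1{\psi(\eta)}+\frac{128R^2}{\eta^4}\right)<\frac12.\]
The second hypothesis follows from Lemma~\ref{lem:short}. Both choices depend only on the maps, $B$ and $\epsilon$.

(b) With $\omega(e)=re$, the recursion \eqref{eq:Delta} gives $e_{j+1}+\eta\le3r(e_j+\eta)$. Hence $\Delta(\eta)\le4(3r)^p\eta$. Let
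\[\nu=\frac1{8(3r)^{p+1}},\qquad\eta=\nu\rho,\qquad\Delta=\Delta(\eta),\qquad b=\frac{\gamma\nu^4}{260}.\]
Then $(r+2)\Delta\le3r\Delta\le\rho/2$, which is the first hypothesis. If $L_i\le ab\rho^2$, the probability of failure in Lemma~\ref{lem:short} is at most
\[ab\left(\frac1{\gamma\nu^2}+\frac{128}{\nu^4}\right)\le\frac{129\,ab}{\gamma\nu^4}<\frac a2.\]
The stated constant follows from $6\cdot260\cdot8^4<10^7$.

(c) Let $T=t-s$, $\Delta=\rho/(6r)$ and $b=1/(150r^2T)$. Again $(r+2)\Delta\le\rho/2$. For projections we have $\|Z_u-W_u\|^2\le g_u$. By the Cauchy--Schwarz inequality, the length $Q=\sum_u(\|N_u\|+\|Z_u-W_u\|)$ of the path satisfies $\E Q^2\le2TL_i$. Since $Z_u\in X_{k_u}$, the path is $\Delta$-short whenever $Q\le\Delta$. If $L_i\le ab\rho^2$, this fails with probability at most $2TL_i/\Delta^2\le72r^2Tab<a/2$.
\end{proof}

Part (c) needs only the regularity hypothesis of Theorem~\ref{thm:known}. Under that hypothesis, the factor $r^2(t-s)$ cannot be improved. To see this, let $m=1$ and $K=T\ge2$, and take the lines through the origin of $\R^2$ at the angles $j\theta/(T-1)$, $j=0,\ldots,T-1$, where $0<\theta\le\pi/2$. They are $r$-regular with $r=1/\sin(\theta/2)$, so that $\theta\le\pi/r$. Start on the first line and project on the lines in order. Over these $T$ steps $\lambda=0$, yet the error is multiplied by
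\[\cos^{T-1}\Big(\frac\theta{T-1}\Big)\ge1-\frac{\pi^2}{2r^2(T-1)}.\]

\subsection{Necessary and Sufficient Conditions}
We next show that $\lambda$ also limits the speed of the algorithm on each individual problem. We call the constraints {\it nondegenerate} if $X$ has more than one point and no constraint is redundant, that is, $X_{[K]\setminus\{k\}}\ne X$ for every $k$. Such constraints exist for every $K$; an example is $K$ coordinate hyperplanes of $\R^{K+1}$.

\begin{proposition}\label{prop:lower}
Let the constraints be nondegenerate, and fix $s$.
\begin{itemize}
\item[(a)] Let $v_0\ne v_1$ be points of $X$. For each $t>s$ there are states $x_i(s)\in\{v_0,v_1\}$ for which $\rho(t)\ge\frac12\tau(t,s)\|v_1-v_0\|$. All such states have $\rho(s)\le\frac12\|v_1-v_0\|$.
\item[(b)] Let $z\in X_{[K]\setminus\{k\}}\setminus X$, and let $x_i(s)=z$ for all $i$. Then $\rho(s)>0$, and $\rho(t)\ge(2h_k(t,s)-1)\rho(s)$ for all $t>s$.
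\end{itemize}
\end{proposition}
\begin{proof}
(a) Choose agents $i,j$ and a set $E\subseteq[m]$ whose masses under rows $i$ and $j$ of $\Phi(t,s)$ differ by $\tau(t,s)$. Start the agents of $E$ at $v_1$ and the others at $v_0$. The segment between these points lies in $X$, where all of the maps act as the identity. Hence $\|x_i(t)-x_j(t)\|=\tau(t,s)\|v_1-v_0\|$, and $\rho(t)$ is at least half of this. The midpoint of the segment gives the bound on $\rho(s)$.

(b) Let $d=\dist(z,X)=\rho(s)$. By Lemma~\ref{lem:mono}, all states stay within $d$ of $P_Xz$, and thus within $2d$ of $z$. If $\kappa_i(u+1)\ne k$, then $z\in X_{\kappa_i(u+1)}$, so that
\[\|x_i(u+1)-z\|\le\sum_jA_{ij}(u)\|x_j(u)-z\|.\]
By induction on $t$, we obtain
\[\|x_i(t)-z\|\le2d\,\Prob\{\hbox{the backward chain from $(i,t)$ meets $k$}\}.\]
For an agent attaining the maximum in the definition of $h_k(t,s)$, this gives $\dist(x_i(t),X)\ge d-2d(1-h_k(t,s))$.
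\end{proof}

The following theorem settles the question of convergence. It uses no regularity.

\begin{theorem}\label{thm:iff}
The algorithm converges if
\begin{equation}\label{eq:crit}
\lim_{t\to\infty}\lambda(t,s)=0\qquad\hbox{for every }s\ge0.
\end{equation}
For nondegenerate constraints, it converges only if \eqref{eq:crit} holds.
\end{theorem}
\begin{proof}
Assume \eqref{eq:crit}, let the algorithm start at time $t_0$, and let $B$ be a ball centered in $X$ that contains the initial states. Choose $t_0<t_1<\cdots$ with $\lambda(t_{j+1},t_j)\le\frac12$. If $\rho(t)\ge\epsilon>0$ for all $t$, then Theorem~\ref{thm:rate}(a) gives $\rho(t_j)\le(1-c/2)^j\rho(t_0)$ for all $j$, which is a contradiction. So $\rho(t)\to0$, and Lemma~\ref{lem:mono} applies.

Conversely, suppose that $\tau(t,s)$ does not tend to zero for some $s$. Proposition~\ref{prop:lower}(a) uses only finitely many initial conditions, so $\rho(t)$ fails to tend to zero for one of them.

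Suppose instead that $h_k(t,s)$ does not tend to zero for some $k$ and $s$. Then there is $s'\ge s$ with $h_k(t,s')>\frac34$ for all $t>s'$. Indeed, otherwise we could chain intervals on which $h_k\le\frac34$, and submultiplicativity would force $h_k(t,s)\to0$. Starting at time $s'$ as in Proposition~\ref{prop:lower}(b), we get $\rho(t)\ge\rho(s')/2>0$ for all $t>s'$.
\end{proof}

The proof also shows that the number of intervals with $\lambda\le\frac12$ needed to reach a given accuracy from a given ball is bounded uniformly over all networks.

For the rate, let $\Gamma(t,s)$ be the supremum of $\rho(t)/\rho(s)$ over all states at time $s$ with $\rho(s)>0$. We say that the convergence is {\it uniformly exponential} if $\Gamma(t,s)\le Cq^{t-s}$ for some $C>0$, some $q\in(0,1)$ and all $s<t$.

\begin{theorem}\label{thm:two}
Let the constraints be nondegenerate.
\begin{itemize}
\item[(a)] If Assumption~\ref{as:reg} holds on $\R^n$, then \eqref{eq:intro} holds for every schedule and all $s<t$, with $c=10^{-7}\gamma(3r)^{-4p-4}$.
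\item[(b)] Suppose that Assumption~\ref{as:reg} holds on $\R^n$, or that the maps are projections on an $r$-regular collection on $\R^n$. Then the convergence is uniformly exponential if and only if $\sup_s\lambda(s+T,s)<1$ for some $T$.
\end{itemize}
\end{theorem}
\begin{proof}
Proposition~\ref{prop:lower} gives $\Gamma(t,s)\ge2\lambda(t,s)-1$, which is the right-hand inequality in \eqref{eq:intro}. The left-hand inequality is Theorem~\ref{thm:rate}(b).

For sufficiency in (b), apply Theorem~\ref{thm:rate}(b) or (c) on consecutive intervals of length $T$. For necessity, choose $T$ with $Cq^T\le\frac12$. Then $2\lambda(s+T,s)-1\le\frac12$ for all $s$.
\end{proof}

\section{Implications}\label{sec:implications}
By Theorems~\ref{thm:rate}--\ref{thm:two}, a question about the nonlinear algorithm on a given network reduces to an estimate for a Markov chain. We give four instances. Nondegeneracy is used only for the lower bounds and the ``only if'' statements.

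\subsection{Rooted Graphs}
We first identify the exact replacement for hypothesis (ii) of Theorem~\ref{thm:known}.

\begin{corollary}\label{cor:rooted}
Use the standard labeling with nondegenerate constraints, and let $\{\pi(t)\}$ be an absolute probability sequence. Assume hypothesis (i) of Theorem~\ref{thm:known} or, more generally, that $\tau(u+T_0,u)\le\frac12$ for some $T_0$ and all $u$. Then the algorithm converges if and only if
\[\sum_{t=0}^\infty\pi_i(t)=\infty\qquad\hbox{for every }i\in[m].\]
Under the regularity hypotheses of Theorem~\ref{thm:two}(b), the convergence is uniformly exponential if and only if $\inf_{i,s}\sum_{u=s+1}^{s+T}\pi_i(u)>0$ for some $T$.
\end{corollary}
\begin{proof}
We first recall why (i) provides such a $T_0$; see also \cite{CMA}. Fix $t$, and for $u\le t$ let
\[R_i(u)=\{\ell\mid[\Phi(t,u)]_{i\ell}\ge\beta^{t-u}\}.\]
The set $R_i(u-1)$ contains $R_i(u)$ and the parents of its members in the tree at time $u-1$. If $R_i(u)$ and $R_j(u)$ are disjoint, then one of them misses the root and so grows. Hence the two sets intersect after at most $m-1$ steps, and $\tau(t,t-m+1)\le1-\beta^{m-1}$. Submultiplicativity now gives $T_0$.

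If all of the series diverge, then by Lemma~\ref{lem:pi}(b) every $s$ has some $t$ with $\lambda(t,s)\le\frac34$. By \eqref{eq:submult}, this implies \eqref{eq:crit}. If the series of agent $k$ converges, choose $s$ so that its tail is below $\frac12$. Lemma~\ref{lem:pi}(a) then gives $h_k(t,s)\ge\frac12$ for all $t$. The first claim follows from Theorem~\ref{thm:iff}.

If the infimum is positive, then $\sigma_k\ge4T_0$ on all intervals of some fixed length, and Lemma~\ref{lem:pi}(b) verifies the condition of Theorem~\ref{thm:two}(b). Conversely, that condition and Lemma~\ref{lem:pi}(a) give a positive infimum.
\end{proof}

For $A(t)=\1\pi'(t)$, the sufficiency of the divergent series is the unrelaxed case of the theorem of Aharoni and Censor on block-iterative projections \cite{AharoniCensor}.

The uniform bound on $\tau$ cannot be weakened to ergodicity. Let $m=2$. For $j=1,2,\ldots$, use the identity matrix $2^j$ times, and then use once the matrix whose rows both equal $(2^{-j},1-2^{-j})$. This sequence is ergodic and both series diverge. However, $h_1(t,0)\ge\prod_j(1-2^{-j})>0$ for all $t$.

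\subsection{Fixed Networks}
Let $A$ and the labels be constant. Let $T_{\rm mix}$ be the least $T$ with $\tau(T,0)\le\frac12$. Let $H$ be the largest expected time for the Markov chain with matrix $A$ to reach an agent with label $k$, over all starting agents and all $k\in[K]$. Assume that both are finite. Reversibility is not required.

\begin{corollary}\label{cor:fixed}
Let the constraints be nondegenerate and satisfy Assumption~\ref{as:reg} on $\R^n$. The least $T$ with $\Gamma(T,0)\le\frac14$ satisfies
\[\max\Big\{\frac{T_{\rm mix}}2,\ \frac{3H}8\Big\}\le T\le\Big\lceil\frac3c\Big\rceil\max\{T_{\rm mix},\lceil2H\rceil\},\]
where $c$ is the constant of Theorem~\ref{thm:two}(a).
\end{corollary}
\begin{proof}
By Markov's inequality, $h_k(u,0)\le H/u$. So $\lambda\le\frac12$ on every interval of length $\max\{T_{\rm mix},\lceil2H\rceil\}$. The upper bound follows because $(1-c/2)^{3/c}<\frac14$.

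Conversely, $\Gamma(T,0)\le\frac14$ and \eqref{eq:intro} give $\lambda(T,0)\le\frac58$. Hence $\tau(2T,0)\le\frac{25}{64}<\frac12$ and $H\le T\sum_{j\ge0}(5/8)^j=8T/3$.
\end{proof}

Thus, for given constraints, the convergence time is of order $T_{\rm mix}+H$ on every network of every size.

\subsection{Growing Intercommunication Intervals}
The next condition on the graphs is not uniform in time, as requested in \cite{FullmerMorse}.

\begin{corollary}\label{cor:growing}
Use the standard labeling, and let $A_{ii}(t)\ge\beta$ for all $i$ and $t$, where $\beta\in(0,1)$. Let $t_0<t_1<\cdots$ be such that, for each $j$, the links of weight at least $\beta$ that occur during $[t_j,t_{j+1})$ form a strongly connected graph. If $\sum_j\beta^{\,t_{j+m}-t_j}=\infty$, then the algorithm converges.
\end{corollary}
\begin{proof}
Consider the sets $R_i(u)$ from the proof of Corollary~\ref{cor:rooted}. Each of them grows during every interval $[t_j,t_{j+1})$ until it equals $[m]$. So all entries of $\Phi(t_{j+m},t_{j+1})$ are at least $\beta^{\,t_{j+m}-t_j}$, and therefore $\lambda(t_{j+m},t_j)\le1-\beta^{\,t_{j+m}-t_j}$. The series diverges along some residue class of $j$ modulo $m$. Relation \eqref{eq:submult} then gives \eqref{eq:crit}.
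\end{proof}

For example, the intervals may grow like $\log j/(2m\log(1/\beta))$.

\subsection{Random Networks}
For stationary weights we obtain a constrained counterpart of the criterion in \cite{TahbazJadbabaie}. It needs no independence, no balance and no lower bound on the positive weights.

\begin{corollary}\label{cor:random}
Use the standard labeling with nondegenerate constraints. Let $\{A(t)\}$ be a stationary ergodic random process whose matrices have positive diagonals almost surely. The algorithm converges almost surely if and only if the graph of $\E A(0)$ is strongly connected. In that case, under the hypotheses of Theorem~\ref{thm:rate}(b) or (c), $\rho(t)$ tends to zero exponentially almost surely.
\end{corollary}
\begin{proof}
If the graph is not strongly connected, then almost surely some nonempty proper set of agents never places weight outside itself. Then $h_k\equiv1$ for every agent $k$ outside that set, and Theorem~\ref{thm:iff} applies.

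Otherwise, almost surely each link of the graph occurs infinitely often. Since the diagonals are positive, $\Phi(t,1)$ has positive entries for all large $t$, and then $\lambda(t,0)<1$. Thus $g=\E[1-\lambda(T,0)]>0$ for some $T$. By the ergodic theorem, almost surely, for each $s$ and all large $t$,
\[\sum_{u=s}^{t-T}\big(1-\lambda(u+T,u)\big)\ge gt/2.\]
One residue class of $u$ modulo $T$ carries at least $gt/(2T)$ of this sum, and its intervals do not overlap. Now \eqref{eq:submult} gives \eqref{eq:crit}, and \eqref{eq:key} gives the exponential rate.
\end{proof}

\section{Conclusion}\label{sec:concl}
For arbitrary stochastic weights, the constrained consensus algorithm is governed by $K+1$ scalar linear iterations. They decide whether it converges and, for regular constraints, they determine its worst-case contraction gap on every interval up to a factor that depends only on the constraints. The constants do not involve $m$, and the proofs of Section~\ref{sec:analysis} are unchanged if the number of agents varies with time. Communication delays are therefore covered too, by keeping each old value as an agent with label $0$ for as long as it is still used.

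The results have two limitations. First, the constant in Theorem~\ref{thm:rate}(b) is exponential in the depth $p$. When the hypotheses of Theorem~\ref{thm:known} hold and $r$ is large, the bound of that theorem can be numerically better. The best dependence on $r$ and $p$ remains to be found. Second, the martingale estimate in Lemma~\ref{lem:short} uses the Euclidean norm, and we do not know whether Theorem~\ref{thm:iff} holds for paracontractions in every strictly convex norm.

\end{document}
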